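\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Isoperimetric exponents for the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isoperimetric problem on the symmetric group at the scale of large
deviations, where sets have exponentially small density and radii are linear in $n$.
For the Hamming distance we solve it at all such densities and radii. For the
transposition distance we find all the concentration exponents. We also show that the
sets of permutations with few excedances have asymptotically the slowest growing
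neighbourhoods as long as their density is at least $0.91^n$, and that they lose this
property at small enough exponential densities.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $(\mathcal X_n,d)$ be a sequence of finite metric spaces with uniform probabilities
$u_n$, and write $A^r=\{y:d(y,A)\le r\}$. The isoperimetric problem asks for the least
value of $u_n(A^r)$ given $u_n(A)$ and $r$. At the scale of large deviations it is
described by two radii. For $a,b>0$, the \emph{concentration radius} $C_n(a,b)$ is the
least integer $r$ such that
$$u_n(A)\ge e^{-an}\quad\Longrightarrow\quad u_n(A^r)\ge 1-e^{-bn}.$$
For $0<b<a$, the \emph{growth radius} $G_n(a,b)$ is the least integer $r$ such that
$$u_n(A)\ge e^{-an}\quad\Longrightarrow\quad u_n(A^r)\ge e^{-bn}.$$
The problem is to find the limits of $C_n/n$ and $G_n/n$, and sets that attain them.
General references are \cite{led} for concentration of measure and \cite{dz} for large
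deviations.

\bigskip

We take for $\mathcal X_n$ the group $\Sn_n$ of permutations of $[n]=\{1,\dots,n\}$,
with one of its two classical bi-invariant distances $d(\sigma,\tau)=|\sigma^{-1}\tau|$.
For the \emph{Hamming distance}, $|\pi|$ is the number of points moved by $\pi$. For the
\emph{transposition distance}, it is the least number of transpositions with product
$\pi$. In both cases $|\pi|$ is a sum over the cycles of $\pi$. A cycle of length
$\ell\ge2$ contributes $w_\ell=\ell$ in the first case and $w_\ell=\ell-1$ in the second.

In product spaces the problem is well understood. After the blowing-up lemma of Ahlswede,
G\'acs and K\"orner \cite{agk} and its proof by coupling due to Marton \cite{mar}, exact
exponents were obtained by Alon, Boppana and Spencer \cite{abs} for concentration and by
Ahlswede, Yang and Zhang \cite{ayz,az} for growth. Yu \cite{yu} treats both questions in
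products of Polish spaces, and Harper \cite{har} treats products of large complete graphs.

On $\Sn_n$, Gaussian concentration goes back to Maurey \cite{mau}. It was refined by
Talagrand \cite{tal}, by Bobkov, Houdr\'e and Tetali \cite{bht} and by Samson \cite{sam},
and a lower bound on the subgaussian constant is given in \cite{yan}. The estimates of
\cite{bht,sam} give
\begin{equation}\label{old}
\limsup_{n\to\infty}\frac{C_n(a,b)}{n}\le\frac{w_2}{\sqrt2}\,(\sqrt a+\sqrt b).
\end{equation}
Asymptotically sharp inequalities are known for the \emph{edge} boundary of sets of
polynomial density \cite{eff}. To our knowledge, neither $C_n/n$ nor $G_n/n$ had been
determined for either distance. The obstacle is that $u_n$ does not tensorise. When two
permutations are coupled one value at a time, each disagreement leaves them with different
unused values and provokes further disagreements.

\bigskip

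Our first result replaces permutations by matrices. A \emph{kernel} of size $m$ is a
non-negative $m\times m$ matrix all of whose rows and columns have average $1$. The kernel
with all entries equal to $1$ is denoted by $\one$. We set
$$\langle g,x\rangle=\frac1{m^2}\sum_{i,j}g(i,j)x(i,j),\qquad I(x)=\langle\log x,x\rangle,$$
where functions of matrices are taken entrywise. For a real square matrix $g$ and $t,a>0$
let
$$P_g(t)=\max_x\{\langle g,x\rangle-tI(x)\},\qquad
\theta_g(a)=\max\{\langle g,x\rangle:I(x)\le a\},$$
where $x$ runs over the kernels of the same size as $g$. Call $g$ \emph{admissible} if for
every $\ell\ge2$ and all indices $i_1,\dots,i_\ell,j_1,\dots,j_\ell$, with
$i_{\ell+1}=i_1$,
\begin{equation}\label{adm}
\Delta_\ell g:=\sum_{k=1}^\ell\big(g(i_k,j_k)-g(i_{k+1},j_k)\big)\le w_\ell.
\end{equation}
Finally let
$$\Gamma^+(s,t)=\sup_g\{P_g(s)+P_{-g}(t)\},\qquad
\Gamma^-(s,t)=\sup_g\{P_g(s)-P_g(t)\},$$
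the suprema being over admissible matrices of all sizes. Both are non-negative, since $0$
is admissible.

\begin{theorem}\label{t1}
For either distance, every admissible $g$ and all $a,b>0$,
$$\theta_g(a)+\theta_{-g}(b)\le\liminf_{n}\frac{C_n(a,b)}n\le
\limsup_{n}\frac{C_n(a,b)}n\le\inf_{s,t>0}\{\Gamma^+(s,t)+sa+tb\}.$$
If $b<a$, then also
$$\theta_g(a)-\theta_g(b)\le\liminf_{n}\frac{G_n(a,b)}n\le
\limsup_{n}\frac{G_n(a,b)}n\le\sup_{t>0}\inf_{0<s\le t}\{\Gamma^-(s,t)+sa-tb\}.$$
\end{theorem}

For the Hamming distance these bounds always meet. For $0<p<1$ let
$\kl(v|p)=v\log\frac vp+(1-v)\log\frac{1-v}{1-p}$. Let $\theta_+(p,a)$ and
$\theta_-(p,a)$ be the largest and the smallest $v\in[0,1]$ with $\kl(v|p)\le a$.

\begin{theorem}\label{t2}
For the Hamming distance,
\begin{align*}
\lim_{n\to\infty}\frac{C_n(a,b)}n&=\sup_{0<p<1}\{\theta_+(p,a)-\theta_-(p,b)\}
&&(a,b>0),\\
\lim_{n\to\infty}\frac{G_n(a,b)}n&=\sup_{0<p<1}\{\theta_+(p,a)-\theta_+(p,b)\}
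&&(0<b<a).
\end{align*}
\end{theorem}

For the transposition distance the Bernoulli laws give way to a variable $U$ uniform on
$[-\frac12,\frac12]$. Let
$$\Lambda(\lambda)=\log\E e^{\lambda U}=\log\frac{\sinh(\lambda/2)}{\lambda/2},\qquad
\theta(a)=\inf_{\lambda>0}\frac{\Lambda(\lambda)+a}{\lambda}.$$
Thus $\theta$ is the inverse, on $[0,\frac12)$, of the Cram\'er rate function of $U$. Let
$\lambda_0=1.5936\ldots$ be the positive root of $\lambda=2(1-e^{-\lambda})$, and put
$$a_0=\lambda_0\Lambda'(\lambda_0)-\Lambda(\lambda_0)=1+\log(2-\lambda_0)=0.0995\ldots$$
The number of excedances of $\sigma$ is $\exc(\sigma)=\#\{i:\sigma(i)>i\}$.

\begin{theorem}\label{t3}
For the transposition distance the following hold.
\begin{enumerate}
\item For all $a,b>0$, $\lim_n C_n(a,b)/n=\theta(a)+\theta(b)$.
\item For $0<b<a\le a_0$, $\lim_n G_n(a,b)/n=\theta(a)-\theta(b)$.
\item For all $0<b<a$,
$$\frac12\Big(1-\frac{b+\log2}a\Big)\le\liminf_n\frac{G_n(a,b)}n\le
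\limsup_n\frac{G_n(a,b)}n\le\frac12\Big(1-\frac ba\Big).$$
\end{enumerate}
The limits in (1) and (2) are attained by sets of the form $\{\exc\le k\}$.
\end{theorem}

\noindent{\bf Remarks}\\
1) The limits in Theorem \ref{t2} are approached by the sets of permutations having many
of their cells $(i,\sigma(i))$ in a fixed, nearly regular bipartite graph of density $p$.
These are the analogues of the extremal sets of \cite{har}. Theorems \ref{t2} and
\ref{t3} also show that \eqref{old} is strict for all $a,b>0$.\\
2) Since $e^{-a_0}<0.91$, parts (1) and (2) of Theorem \ref{t3} solve the problem at all
exponential densities down to $0.91^n$. Some restriction is necessary. As $b\to\infty$ we
have $\theta(2b)-\theta(b)\to0$, whereas both bounds in (3) tend to $1/4$ when $a=2b$. So
excedance sets are far from optimal at small enough densities. We do not determine the
limit of $G_n/n$ for the transposition distance when $a>a_0$, and we do not claim that
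$a_0$ is the exact threshold.\\
3) The proof of Theorem \ref{t1} reveals permutations in blocks of $K$ cells. Most blocks
are nearly independent samples from a kernel. All kernels have the same marginals, so two
such samples can be coupled to use almost the same rows and columns. This removes the
obstacle described above.

\bigskip

Sections 2, 3 and 4 contain the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}
respectively.

\section{Proof of Theorem \ref{t1}}

Here $d$ is either of the two distances. We write $D(\cdot|\cdot)$ for relative entropy
and $\|\cdot\|$ for the total variation distance, with values in $[0,1]$. A kernel $x$ of
size $m$ is identified with the probability $m^{-2}x$ on the cells of the board $[m]^2$,
so that $I(x)=D(x|\one)$. We use Sion's theorem \cite{sion} in the following form. Let
$X$ and $Y$ be convex subsets of Euclidean spaces, one of them compact. If a continuous
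function on $X\times Y$ is quasi-convex on $X$ and quasi-concave on $Y$, then
$\inf_X\sup_Y=\sup_Y\inf_X$.

By Sinkhorn's theorem \cite{sink}, for every $g$ and $t>0$ there are vectors
$\alpha,\beta$ such that
$$y(i,j)=\exp\big((g(i,j)+\alpha_i+\beta_j)/t\big)$$
is a kernel. Denote their averages by $\bar\alpha,\bar\beta$. For every kernel $x$ we have
$\langle g,x\rangle-tI(x)=-\bar\alpha-\bar\beta-tD(x|y)$. Hence
\begin{equation}\label{sink}
P_g(t)=-\bar\alpha-\bar\beta,\qquad
\langle g,x\rangle-P_g(t)=t\langle\log y,x\rangle.
\end{equation}

\subsection{Two approximation results}

Let $\mathcal G(L,\delta)$ be the set of square matrices with entries in $[-4,4]$ such that
$$\E(\Delta_\ell g-w_\ell)_+\le\delta\qquad(2\le\ell\le L),$$
where the $2\ell$ indices in \eqref{adm} are independent and uniform. Those of a given
size form a compact convex set containing $0$. The next lemma is a sampling argument of
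the kind used for graph limits \cite{bclsv}.

\begin{lemma}\label{l1}
Let $\mathcal T\subset(0,\infty)$ be finite and $\varepsilon>0$. There exist $L$ and
$\delta>0$ such that for every $g\in\mathcal G(L,\delta)$ some admissible $g'$ satisfies
$|P_{\pm g}(t)-P_{\pm g'}(t)|\le\varepsilon$ for all $t\in\mathcal T$ and both signs.
\end{lemma}

\begin{proof}
Draw $L$ rows $r_k$ and $L$ columns $c_l$ independently and uniformly. A hat denotes
restriction to this sample, so that $\hat g(k,l)=g(r_k,c_l)$.

Fix $t$, and take $y,\alpha,\beta$ as above with $\bar\alpha=0$. Comparing the sums of two
rows of $y$ gives $|\alpha_i|\le8$, and the column sums then give $|\beta_j|\le12$. The
function
$$J_g(\alpha',\beta')=t\big(\langle e^{(g+\alpha'+\beta')/t},\one\rangle-1\big)
-\bar\alpha'-\bar\beta'$$
is convex and is stationary at $(\alpha,\beta)$, so its minimum is $P_g(t)$. The same
facts hold for $\hat g$.

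Let $\gamma$ be the mean absolute deviation from $1$ of the row averages of $\hat y$, plus
the same quantity for the columns. Given its row or column, each of these averages is an
average of $L$ independent variables with mean $1$, bounded by $e^{24/t}$. Thus, with
constants depending on $t$ only,
$$\E\gamma=O(L^{-1/2}),\qquad
\E|J_{\hat g}(\hat\alpha,\hat\beta)-P_g(t)|=O(L^{-1/2}).$$
The gradient of $J_{\hat g}$ at $(\hat\alpha,\hat\beta)$ has $\ell^1$ norm $\gamma$, and a
minimiser of $J_{\hat g}$ lies within uniform distance $24$ of this point. By convexity,
$0\le J_{\hat g}(\hat\alpha,\hat\beta)-P_{\hat g}(t)\le24\gamma$. Therefore
$\E|P_{\hat g}(t)-P_g(t)|=O(L^{-1/2})$, and likewise for $-g$.

Let $V$ be the maximum of $(\Delta_\ell\hat g-w_\ell)_+$ over all cycles with distinct row
indices and distinct column indices in $[L]$. Then $\E V\le L^{2L+1}\delta$. Since
$w_\ell\ge1$, the matrix $g'=\hat g/(1+V)$ satisfies \eqref{adm} for these cycles. If an
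index is repeated, $\Delta_\ell$ splits into two such sums whose lengths $\ell_1,\ell_2$
add up to $\ell$. Sums of length one vanish, and $w_{\ell_1}+w_{\ell_2}\le w_\ell$ with
$w_1=0$. By induction $g'$ is admissible. Moreover
$|P_{\pm g'}(t)-P_{\pm\hat g}(t)|\le4V$. Choose $L$ large and then $\delta$ small, so that
the expected errors add up to at most $\varepsilon$. Some realisation of $g'$ then has the
required property.
\end{proof}

For kernels $x,y$ of the same size set
$$W(x,y)=\max_{g\in\mathcal G(L,\delta)}\langle g,x-y\rangle\in[0,8].$$
This is convex in $y$, and it is unchanged when the rows and columns of the board are
relabelled. With $L,\delta$ given by Lemma \ref{l1} and $s,t\in\mathcal T$,
\begin{align}
W(x,y)&\le\Gamma^+(s,t)+sI(x)+tI(y)+2\varepsilon,\label{plus}\\
\min_y\{W(x,y)+tI(y)\}&\le\Gamma^-(s,t)+sI(x)+2\varepsilon.\label{minus}
\end{align}
Indeed $\langle g,x\rangle\le P_g(s)+sI(x)$ and $-\langle g,y\rangle\le P_{-g}(t)+tI(y)$,
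which gives \eqref{plus}. By Sion's theorem the left side of \eqref{minus} is the maximum
of $\langle g,x\rangle-P_g(t)$ over $g\in\mathcal G(L,\delta)$, which gives \eqref{minus}.

\medskip

A \emph{block} is an ordered $K$-tuple of cells of a board. It is a \emph{matching} if its
rows are distinct and its columns are distinct. We compare two blocks
$E=(i_k,j_k)_{k\le K}$ and $E'=(i'_k,j'_k)_{k\le K}$ by pairing their rows and their
columns separately, as is done for empirical measures in \cite{tra}. Here we also charge
for the discrepancy between the two pairings:
$$\rho(E,E')=\min_{\pi,\pi'\in\Sn_K}\Big\{|\pi^{-1}\pi'|
+2\#\{k:i'_k\ne i_{\pi(k)}\}+2\#\{k:j'_k\ne j_{\pi'(k)}\}\Big\}.$$
Since $|\cdot|$ is subadditive and invariant under conjugation and inversion, $\rho$ is a
pseudo-metric. It is at most $4K$. Reordering a block costs nothing, and changing one cell
costs at most $4$. Let $\mathcal W$ be the associated $L^1$ Wasserstein distance between
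laws of blocks.

\begin{lemma}\label{l2}
Given $L$, $\delta$ and $\varepsilon\in(0,1)$, there is $K$ such that for all kernels
$x,y$ of any common size,
$$\mathcal W(x^{\otimes K},y^{\otimes K})\le K\,(W(x,y)+\varepsilon).$$
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/8$ and $z_v=(1-\eta)(vx+(1-v)y)+\eta\one$ for $v\in[0,1]$. Replacing
$x,y$ by $z_1,z_0$ changes $\mathcal W$ by at most $8\eta K$. By Kantorovich duality it
suffices to show that
$$\int F\,dz_1^{\otimes K}-\int F\,dz_0^{\otimes K}\le KW(x,y)$$
for every $F$ which is $1$-Lipschitz for $\rho$. Such an $F$ is symmetric.

Fix $v$, let $Z_1,\dots,Z_K$ be independent with law $z_v$, and set
$$F_\ell(e_1,\dots,e_\ell)=\E F(e_1,\dots,e_\ell,Z_{\ell+1},\dots,Z_K)-\E F(Z_1,\dots,Z_K),
\qquad g=F_1.$$
Then $|g|\le4$ and
$$\frac d{dv}\int F\,dz_v^{\otimes K}=K(1-\eta)\langle g,x-y\rangle.$$
So it is enough to prove that $g\in\mathcal G(L,\delta)$.

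Consider Hoeffding's orthogonal decomposition of $F(Z_1,\dots,Z_K)$, and let $s_k^2$ be the
variance of a term depending on $k$ given variables. By the Efron--Stein inequality (see
\cite{es} for both facts),
$$\Var F=\sum_{k\ge1}\binom Kk s_k^2\le8K.$$
Let $R_\ell=F_\ell-\sum_{k\le\ell}g(e_k)$, where $2\le\ell\le L\le K$. As
$\binom\ell k\le(\ell/K)^k\binom Kk$,
$$\int R_\ell^2\,dz_v^{\otimes\ell}=\sum_{k=2}^\ell\binom\ell k s_k^2\le\frac{8L^2}K.$$
Since $z_v\ge\eta$, the mean of $R_\ell^2$ over independent uniform cells is at most
$8L^2\eta^{-L}/K$.

The Lipschitz property gives
$F_\ell((i_k,j_k)_k)-F_\ell((i_{k+1},j_k)_k)\le w_\ell$, and hence
$$(\Delta_\ell g-w_\ell)_+\le|R_\ell((i_k,j_k)_k)|+|R_\ell((i_{k+1},j_k)_k)|.$$
For independent uniform indices, each of the two arguments consists of independent uniform
cells. So the expectation of the left side is at most $2(8L^2\eta^{-L}/K)^{1/2}$, which is
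less than $\delta$ for large $K$.
\end{proof}

\subsection{Coupled permutations}

Fix $K$ and let $n$ be large. Let $\sigma$ have law $\mu$ on $\Sn_n$, and list its cells
$(i,\sigma(i))$ in an independent uniform order $e_1,\dots,e_n$. Put
$N=\lfloor(n-\sqrt n)/K\rfloor$ and
$$E_q=(e_{qK+1},\dots,e_{(q+1)K}),\qquad0\le q<N.$$
The rows and columns not used by $E_0,\dots,E_{q-1}$ form the \emph{free board}. Its size
is $m_q=n-qK\ge\sqrt n$, and we identify it with $[m_q]^2$ in increasing order. Given these
blocks, let $Q_q$ be the law of $E_q$ and $x_q$ the law of its first cell. Then $x_q$ is a
kernel on the free board.

The next lemma uses the familiar fact that conditioning on randomly chosen coordinates
removes correlations, see \cite{mon,rt}.

\begin{lemma}\label{l3}
We have
$$K\sum_{q<N}\E I(x_q)\le D(\mu|u_n)+2K\log n,\qquad
\sum_{q<N}\E\|Q_q-x_q^{\otimes K}\|\le\sqrt{n\log n}.$$
\end{lemma}

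\begin{proof}
Let $h_k\in[0,2\log n]$ be the conditional Shannon entropy of $e_{k+1}$ given
$e_1,\dots,e_k$. The list is exchangeable, so $h_k$ is non-increasing. By the chain rule,
$$D(\mu|u_n)=\sum_{k=0}^{n-1}\big(2\log(n-k)-h_k\big),$$
and each term is non-negative. Moreover
\begin{align*}
K\,\E I(x_q)&=K(2\log m_q-h_{qK})\\
&\le\sum_{k=qK}^{(q+1)K-1}\big(2\log(n-k)-h_k\big)+2K\log\frac{m_q}{m_{q+1}}.
\end{align*}
Summing over $q$ gives the first bound.

Given the preceding blocks, every cell of $E_q$ has law $x_q$. Therefore
$$\E D(Q_q|x_q^{\otimes K})=\sum_{k=0}^{K-1}(h_{qK}-h_{qK+k})\le K(h_{qK}-h_{(q+1)K}).$$
These quantities add up to at most $2K\log n$. The inequalities of Pinsker and
Cauchy--Schwarz now give the second bound.
\end{proof}

A \emph{relabelling} $\psi=(\psi_1,\psi_2)$ of a board is a permutation of its rows together
with a permutation of its columns. Put $|\psi|=|\psi_1|+|\psi_2|$. For any two matchings
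$E,E'$,
\begin{equation}\label{relabel}
\text{some relabelling $\psi$ maps $E$ onto $E'$, as sets, with }|\psi|\le\rho(E,E').
\end{equation}
To see this, let $\pi,\pi'$ attain $\rho(E,E')$. A permutation of the columns of norm
$|\pi^{-1}\pi'|$ maps $E$ onto the set of cells $(i_{\pi(k)},j_{\pi'(k)})$. Each remaining
wrong row or column is then corrected by one transposition, of norm at most $2$. This does
not disturb the entries already correct, because both blocks are matchings.

We now construct two sequences of blocks $(E_q)$ and $(E'_q)$ simultaneously, in the manner
of Marton \cite{mar}. Suppose that a relabelling $\varphi_q$ of $[n]^2$ maps
$E_0\cup\dots\cup E_{q-1}$ onto $E'_0\cup\dots\cup E'_{q-1}$, with $\varphi_0$ the
identity. Then $\varphi_q$ maps the first free board onto the second. Suppose that laws
$Q_q$ and $Q'_q$ on the matchings of these two boards are prescribed as functions of the
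past. Draw $(E_q,\varphi_q^{-1}E'_q)$ from a $\mathcal W$-optimal coupling of $Q_q$ and
$\varphi_q^{-1}Q'_q$, and put $\rho_q=\rho(E_q,\varphi_q^{-1}E'_q)$. Let $\psi_q$ be the
relabelling of the first free board given by \eqref{relabel}, extended by the identity, and
set $\varphi_{q+1}=\varphi_q\psi_q$.

If $\sigma$ contains all the $E_q$ and $\tau$ contains all the $E'_q$, then
\begin{equation}\label{dist}
d(\sigma,\tau)\le\sum_{q<N}\rho_q+\sqrt n+K.
\end{equation}
Indeed, by bi-invariance the image of $\sigma$ under $\varphi_N$ is within distance
$|\varphi_N|\le\sum_q\rho_q$ of $\sigma$. This image agrees with $\tau$ outside at most
$\sqrt n+K$ rows.

\subsection{Proof of the bounds}

\subsubsection{The lower bounds}\label{low}
Let $g$ be admissible of size $m$. Let $\chi:[n]\to[m]$ have fibres whose sizes differ by
at most one, and set
$$f(\sigma)=\sum_{i=1}^n g(\chi(i),\chi(\sigma(i))).$$
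A cycle of length $\ell$ of $\sigma^{-1}\tau$ contributes a sum of the form $\Delta_\ell g$
to $f(\tau)-f(\sigma)$. So $f$ is $1$-Lipschitz.

We use Theorem 1 of Trashorras \cite{tra} on the finite space $[m]$. It states that under
$u_n$ the empirical measure of the pairs $(\chi(i),\chi(\sigma(i)))$ satisfies a large
deviation principle at speed $n$, with rate $I$ on kernels and $+\infty$ elsewhere.

If $v<\theta_g(a)$, mixing a maximiser with $\one$ gives a kernel with $I(x)<a$ and
$\langle g,x\rangle>v$. If $v'>\theta_g(b)$, then by compactness the infimum of $I$ on
$\{\langle g,x\rangle\ge v'\}$ exceeds $b$. Hence, for large $n$,
$$u_n(f>vn)>e^{-an},\qquad u_n(f\ge v'n)<e^{-bn}.$$
Take $A=\{f>vn\}$. For $r\le(v-v')n$ we have $A^r\subset\{f\ge v'n\}$, so that
$G_n(a,b)>(v-v')n$. Likewise, if $v''<\theta_{-g}(b)$, the set $\{-f>v''n\}$ has measure
greater than $e^{-bn}$ and is at distance greater than $(v+v'')n$ from $A$. So
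$C_n(a,b)>(v+v'')n$.

\subsubsection{The upper bound on $C_n$}
Fix $s,t>0$ and $\varepsilon\in(0,1)$. Take $L,\delta$ from Lemma \ref{l1} with
$\mathcal T=\{s,t\}$, and then $K$ from Lemma \ref{l2}. Let $u_n(A)\ge e^{-an}$ and
$u_n(B)\ge e^{-bn}$. The uniform laws $\mu$ on $A$ and $\nu$ on $B$ satisfy
$D(\mu|u_n)\le an$ and $D(\nu|u_n)\le bn$.

Run the coupling with $Q_q$ the conditional law of the next block under $\mu$ given
$E_0,\dots,E_{q-1}$, and with $Q'_q$ defined in the same way from $\nu$ and
$E'_0,\dots,E'_{q-1}$. Each sequence then has the law considered in Lemma \ref{l3}. In
particular the two sequences extend to elements of $A$ and of $B$. Let $x_q,x'_q$ be the
corresponding kernels. By Lemma \ref{l2} and \eqref{plus}, the conditional expectation of
$\rho_q$ given the past is at most
$$K\big(\Gamma^+(s,t)+sI(x_q)+tI(x'_q)+3\varepsilon\big)
+4K\big(\|Q_q-x_q^{\otimes K}\|+\|Q'_q-{x'_q}^{\otimes K}\|\big).$$
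Take expectations, sum over $q$, and use \eqref{dist} and Lemma \ref{l3}. We obtain
$$d(A,B)\le\big(\Gamma^+(s,t)+sa+tb+3\varepsilon\big)n+o(n),$$
uniformly in $A$ and $B$. If $r$ exceeds the right side, the complement of $A^r$ must
therefore have measure less than $e^{-bn}$. This proves the bound.

\subsubsection{The upper bound on $G_n$}
Let $R\ge0$ be the claimed bound, which we may assume finite. Fix
$0<\varepsilon<\min(1,b/2)$. Put $t_k=k\varepsilon$ for $1\le k\le M$, where
$t_M\ge(R+4)/\varepsilon$. Choose $s_k\le t_k$ with
$$\Gamma^-(s_k,t_k)+s_ka-t_kb\le R+\varepsilon.$$
Take $L,\delta$ from Lemma \ref{l1}, with $\mathcal T$ the set of all $s_k$ and $t_k$, and
then $K$ from Lemma \ref{l2}. For each kernel $x$ let $y^k(x)$ attain the minimum in
\eqref{minus} for $t=t_k$. Let $u_n(A)\ge e^{-an}$, let $\mu$ be uniform on $A$, and let
$(x_q)$ be its kernels. All estimates below are uniform in $A$.

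\medskip\noindent\emph{Step 1: choice of a rule.}
Put $\kappa=2\varepsilon/b$. Call \emph{rule} any of the maps
$$y(x)=(1-\kappa)\big(v\,y^k(x)+(1-v)\,y^{k+1}(x)\big)+\kappa\one,$$
where $1\le k<M$, and $v\in[0,1]$ is either $1$ or a multiple of $\varepsilon$. The number
of rules does not depend on $n$. Let $c=12+b+16/b$. We claim that there is $p_1>0$,
independent of $A$ and of large $n$, such that for some rule the event
\begin{equation}\label{event}
\frac Kn\sum_{q<N}W(x_q,y(x_q))\le R+c\varepsilon,\qquad
\frac Kn\sum_{q<N}I(y(x_q))\le b-\varepsilon
\end{equation}
has probability at least $p_1$.

By Lemma \ref{l3} and Markov's inequality, the event
$\frac Kn\sum_qI(x_q)\le a+\varepsilon/t_M$ has probability bounded away from $0$. So it
suffices to show that every realisation in this event satisfies \eqref{event} for at least
one rule. Let $W_k$ and $I_k$ be the two left sides of \eqref{event} with $y^k$ in place of
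$y$. By \eqref{minus},
$$W_k\le R+4\varepsilon+t_k(b-I_k).$$
In particular $I_M\le b+\varepsilon$.

If $I_1\le b+\varepsilon$, take $k=1$ and $v=1$, and note that $W_1\le R+(4+b)\varepsilon$.
Otherwise there is $k$ with $I_k>b+\varepsilon\ge I_{k+1}$. Choose $v$ with
$vI_k+(1-v)I_{k+1}=b+\varepsilon$. Then
\begin{align*}
vW_k+(1-v)W_{k+1}&\le R+4\varepsilon-\varepsilon t_k+\varepsilon(1-v)(b-I_{k+1})\\
&\le R+(4+b)\varepsilon.
\end{align*}
Rounding $v$ down to a multiple of $\varepsilon$ does not increase $vI_k+(1-v)I_{k+1}$, and
it increases $vW_k+(1-v)W_{k+1}$ by at most $8\varepsilon$. In both cases \eqref{event}
follows from the convexity of $W(x,\cdot)$ and $I$, because $W\le8$ and
$(1-\kappa)(b+\varepsilon)\le b-\varepsilon$. This proves the claim.

\medskip\noindent\emph{Step 2: the coupling.}
Fix such a rule and put $y_q=y(x_q)$. Since $y_q$ has uniform marginals, a block with law
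$y_q^{\otimes K}$ fails to be a matching with probability at most $\zeta=K^2/\sqrt n$. Let
$\tilde y_q$ be its law conditioned on being a matching. Run the coupling with $Q_q$ coming
from $\mu$ and $Q'_q=\varphi_q\tilde y_q$. Then complete the second sequence uniformly at
random into a permutation $\tau$. Denote the resulting law by $\mathbb P$. The first
sequence has the same law as in Step 1, and it extends to an element of $A$.

Let $\xi_q$ be the logarithm of the density of $Q'_q$ at $E'_q$, with respect to the
uniform law on the matchings of the second free board. Lemma \ref{l2} and the chain rule
for relative entropy give
\begin{align*}
\E[\rho_q\mid\text{past}]&\le K\big(W(x_q,y_q)+\varepsilon\big)
+4K\big(\|Q_q-x_q^{\otimes K}\|+\zeta\big),\\
\E[\xi_q\mid\text{past}]&\le KI(y_q)/(1-\zeta).
\end{align*}
We have $\rho_q\le4K$. The density defining $\xi_q$ is at most $n^{2K}$, so
$\E[\xi_q^2\mid\text{past}]\le(2K\log n)^2+1$. Hence $\sum\rho_q$ and $\sum\xi_q$ differ
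from the sums of their conditional expectations by martingales of variance
$O(n\log^2n)$. By Chebyshev's inequality, Lemma \ref{l3}, \eqref{dist} and \eqref{event},
$$\mathbb P\Big(\tau\in A^r,\ \sum_{q<N}\xi_q\le(b-\varepsilon/2)n\Big)\ge p_1-o(1),
\qquad r=\lceil(R+(c+2)\varepsilon)n\rceil.$$

\medskip\noindent\emph{Step 3: change of measure.}
Let $\mathbb P'$ be the law of the following modified construction. At each stage $E'_q$ is
drawn uniformly among the matchings of the second free board. Then $E_q$ is drawn from its
conditional law given $E'_q$ in the same optimal coupling as before, or from $Q_q$ if
$Q'_q(E'_q)=0$. Under $\mathbb P'$ the permutation $\tau$ is uniform, and $\mathbb P$ has
density $\exp\sum_q\xi_q$ with respect to $\mathbb P'$. Therefore
$$u_n(A^r)=\mathbb P'(\tau\in A^r)\ge(p_1-o(1))\,e^{-(b-\varepsilon/2)n}\ge e^{-bn}$$
for large $n$. Letting $\varepsilon\to0$ completes the proof of Theorem \ref{t1}.
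\hfill$\Box$

\section{Proof of Theorem \ref{t2}}

We start with an elementary fact, which will serve again in Section 4.

\begin{lemma}\label{l4}
Let $\vartheta$ be bounded, concave and non-decreasing on $[0,\infty)$, and put
$\Pi(s)=\sup_{c\ge0}\{\vartheta(c)-sc\}$. Let $0<b<a$ and $t>0$. Let $s_*\ge0$ be a
supergradient of $\vartheta$ at $a$, and put $s=\min(s_*,t)$. Then
$$\Pi(s)-\Pi(t)+sa-tb\le\vartheta(a)-\vartheta(b).$$
\end{lemma}

\begin{proof}
If $s_*\le t$, use $\Pi(s_*)+s_*a=\vartheta(a)$ and $\Pi(t)+tb\ge\vartheta(b)$. Otherwise
the left side is $t(a-b)\le s_*(a-b)\le\vartheta(a)-\vartheta(b)$.
\end{proof}

\subsection{The lower bounds}
Here $w_\ell=\ell$, so every matrix with entries in $[0,1]$ is admissible. For rational
$p\in(0,1)$ let $g$ be a circulant matrix of zeros and ones with a proportion $p$ of ones.
A kernel with $\langle g,x\rangle=v$ satisfies $I(x)\ge\kl(v|p)$. Equality holds for the
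kernel equal to $v/p$ on the ones of $g$ and to $(1-v)/(1-p)$ elsewhere. Hence
$\theta_g=\theta_+(p,\cdot)$ and $\theta_{-g}=-\theta_-(p,\cdot)$.

Since $\kl$ is jointly convex, $\theta_+$ and $-\theta_-$ are concave, and thus continuous
in $p\in(0,1)$. The lower bounds now follow from Theorem \ref{t1}.

\subsection{The upper bounds}
Let $g$ be admissible. Consider the system in the unknowns $\alpha_i,\gamma_j$
$$\alpha_i-\gamma_j\le g(i,j),\qquad\gamma_j-\alpha_i\le1-g(i,j).$$
Such a system of difference constraints is solvable if and only if the associated weighted
digraph has no cycle of negative weight. Here that condition is exactly \eqref{adm}. Adding
a function of the row and a function of the column to $g$ changes neither
$P_g(s)+P_{-g}(t)$ nor $P_g(s)-P_g(t)$. We may therefore assume $0\le g\le1$. For
$p\in[0,1]$ put
$$\Pi^\pm_p(s)=s\log(1-p+pe^{\pm1/s}).$$
These functions are convex in $s$ and concave in $p$. For $0<p<1$ we have
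$\Pi_p^\pm(s)=\max_v\{\pm v-s\kl(v|p)\}$. By Legendre duality,
$\inf_{s>0}\{\Pi_p^\pm(s)+sa\}=\pm\theta_\pm(p,a)$.

\medskip\noindent\emph{Concentration.}
Let $p=\langle g,\one\rangle$. Dropping the constraints on the marginals of $x$, and using
the convexity of the exponential, we get
$$P_{\pm g}(s)\le s\log\langle e^{\pm g/s},\one\rangle\le\Pi_p^\pm(s).$$
Thus $\Gamma^+(s,t)\le\max_p\{\Pi_p^+(s)+\Pi_p^-(t)\}$. By Sion's theorem,
$$\inf_{s,t}\{\Gamma^+(s,t)+sa+tb\}\le
\sup_{0\le p\le1}\,\inf_{s,t}\{\Pi^+_p(s)+sa+\Pi^-_p(t)+tb\}.$$
The inner infimum is $\theta_+(p,a)-\theta_-(p,b)\ge0$ for $0<p<1$, and it is $0$ for
$p\in\{0,1\}$.

\medskip\noindent\emph{Growth.}
Let $s\le t$, and let $y$ be the Sinkhorn kernel of $g$ and $t$. Write
$y=\omega e^{g/t}/Z$, where $\omega(i,j)=\omega_1(i)\omega_2(j)$ has average $1$ and
$Z=\langle e^{g/t},\omega\rangle$. For every kernel $x$ we have
$\langle\log\omega,x\rangle=\langle\log\omega,\one\rangle\le0$, by Jensen's inequality. So
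\eqref{sink} gives
\begin{align*}
\langle g,x\rangle-sI(x)-P_g(t)
&=\langle g,x\rangle-sD(x|\omega)-t\log Z+(t-s)\langle\log\omega,\one\rangle\\
&\le s\log\langle e^{g/s},\omega\rangle-t\log Z.
\end{align*}
Define $p\in[0,1]$ by $Z=1-p+pe^{1/t}$. The convexity of $v\mapsto v^{t/s}$ on
$[1,e^{1/t}]$ yields $\langle e^{g/s},\omega\rangle\le1-p+pe^{1/s}$. Hence
$$\Gamma^-(s,t)\le\max_{0\le p\le1}\{\Pi_p^+(s)-\Pi_p^+(t)\}.$$

With $X=e^{1/s}-1$ and $Y=e^{1/t}-1$, the derivative in $p$ of the expression in braces has
the sign of $sX-tY-p(t-s)XY$. This is non-increasing in $p$, so the expression is
quasi-concave in $p$. By Sion's theorem, for every $t$,
$$\inf_{0<s\le t}\{\Gamma^-(s,t)+sa-tb\}\le
\sup_{0\le p\le1}\,\inf_{0<s\le t}\{\Pi_p^+(s)-\Pi_p^+(t)+sa-tb\}.$$
For $p\in\{0,1\}$ the inner infimum is negative. For $0<p<1$ it is at most
$\theta_+(p,a)-\theta_+(p,b)$, by Lemma \ref{l4} with $\vartheta=\theta_+(p,\cdot)$; if
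$s_*=0$, let $s\downarrow0$. Theorem \ref{t1} concludes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{t3}}

Now $w_\ell=\ell-1$. Put $\Pi(s)=s\Lambda(1/s)$. The function $\theta$ is concave and
increasing, and $\Pi(s)=\sup_c\{\theta(c)-sc\}$. We have $\theta'(a)=1/\lambda$ when
$a=\lambda\Lambda'(\lambda)-\Lambda(\lambda)$. In particular $\theta'(a)\ge1/\lambda_0$ for
$a\le a_0$.

\subsection{The lower bounds}
Let $g(i,j)$ be the fractional part of $(i-j)/n$, for $i,j\in[n]$. Each $\Delta_\ell g$ is
an integer smaller than $\ell$, so $g$ is admissible. Since
$\exc(\sigma)=\sum_ig(i,\sigma(i))$, the function $\exc$ is $1$-Lipschitz.

Excedances are counted by the Eulerian numbers. Consequently \cite{tan}, under $u_n$ the
variable $\exc$ has the law of the integer part of a sum of $n$ independent variables
uniform on $[0,1]$. Let $f=n/2-\exc$. By Cram\'er's theorem, for $v<\theta(a)$,
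$v'>\theta(b)$ and large $n$,
$$u_n(\pm f>vn)>e^{-an},\qquad u_n(f\ge v'n)<e^{-bn}.$$
The end of Section \ref{low}, applied to this $f$, gives the lower bounds in (1) and (2).
The sets used there are of the form $\{\exc\le k\}$.

The Hamming distance is at most twice the transposition distance. So $G_n$ is at least half
of its Hamming counterpart. In Theorem \ref{t2} take $p=e^{-a}$. Then $\theta_+(p,a)=1$.
Also $\kl(v|p)\ge va-\log2$, so $\theta_+(p,b)\le(b+\log2)/a$. This is the lower bound in
(3).

\subsection{A normal form for admissible matrices}
Let $g$ be admissible of size $m$. By \eqref{adm} with $\ell=2$, for any two rows $i,k$ the
numbers $g(i,j)-g(k,j)$, $j\in[m]$, span an interval of length at most $1$. Let $c_{ik}$ be
its midpoint. Then
$$S_j(i,k)=g(i,j)-g(k,j)-c_{ik}$$
is antisymmetric in $(i,k)$, and $|S_j|\le\frac12$. For a probability $\omega$ on the rows,
set
\begin{equation}\label{normal}
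h_j(i)=\sum_k\omega_kS_j(i,k)=g(i,j)-\sum_k\omega_kc_{ik}-\sum_k\omega_kg(k,j).
\end{equation}
The next lemma is a weighted form of the easy half of Landau's theorem on tournament scores
\cite{lan}.

\begin{lemma}\label{l5}
For every $j$ we have $|h_j|\le\frac12$ and $\E_\omega h_j=0$. Moreover
$\E_\omega\Psi(h_j)\le\E\Psi(U)$ for every continuous convex function $\Psi$ on
$[-\frac12,\frac12]$.
\end{lemma}

\begin{proof}
The first two claims are immediate. If a set $B$ of rows has $\omega(B)=p$, antisymmetry
gives
$$\sum_{i\in B}\omega_ih_j(i)=\sum_{i\in B,\,k\notin B}\omega_i\omega_kS_j(i,k)
\le\frac{p(1-p)}2.$$
Taking $B=\{h_j>v\}$ we obtain, for every real $v$,
$$\E_\omega(h_j-v)_+\le\max_{0\le p\le1}\Big\{\frac{p(1-p)}2-vp\Big\}=\E(U-v)_+.$$
Together with the equality of the means, this is the asserted convex order.
\end{proof}

\subsection{The upper bounds}

\subsubsection{Part (1)}
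Take $\omega$ uniform and let $h(i,j)=h_j(i)$. By \eqref{normal}, $g-h$ is the sum of a
function of the row and a function of the column. By Lemma \ref{l5} and the symmetry of $U$,
\begin{align*}
P_g(s)+P_{-g}(t)&=P_h(s)+P_{-h}(t)\\
&\le s\log\langle e^{h/s},\one\rangle+t\log\langle e^{-h/t},\one\rangle\le\Pi(s)+\Pi(t).
\end{align*}
Theorem \ref{t1} now gives $\limsup_nC_n(a,b)/n\le\theta(a)+\theta(b)$.

\subsubsection{Part (2)}
We shall prove that
\begin{equation}\label{key}
\Gamma^-(s,t)\le\Pi(s)-\Pi(t)\qquad\text{whenever }1/\lambda_0\le s<t.
\end{equation}
This is sufficient. Given $t$, take $s=\min(\theta'(a),t)$. Either $s=t$, and both sides of
\eqref{key} vanish, or $s=\theta'(a)\ge1/\lambda_0$. By Lemma \ref{l4},
$\Gamma^-(s,t)+sa-tb\le\theta(a)-\theta(b)$, and Theorem \ref{t1} applies.

Let $y=\exp((g+\alpha+\beta)/t)$ be the Sinkhorn kernel of an admissible $g$. By Brouwer's
fixed point theorem there is a probability $\omega$ on the rows such that
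$$\omega_i\quad\text{is proportional to}\quad
\exp\Big(\frac1t\Big(\alpha_i+\sum_k\omega_kc_{ik}\Big)\Big).$$
Use this $\omega$ in \eqref{normal}. Since every column of $y$ has average $1$,
$$y(i,j)=\frac{m\,\omega_i\,e^{h_j(i)/t}}{\E_\omega e^{h_j/t}}.$$
Let $x$ be a kernel. Write $x_j=x(\cdot,j)/m$, which is a probability on the rows, and put
$\varrho=\frac1m\sum_i\log(m\omega_i)\le0$. The rows of $x$ have average $1$, so
$I(x)=\frac1m\sum_jD(x_j|\omega)+\varrho$. By \eqref{sink},
\begin{align*}
\langle g,x\rangle-sI(x)-P_g(t)
&=\frac1m\sum_j\Big(\E_{x_j}h_j-sD(x_j|\omega)-t\log\E_\omega e^{h_j/t}\Big)+(t-s)\varrho\\
&\le\frac1m\sum_j\Big(s\log\E_\omega e^{h_j/s}-t\log\E_\omega e^{h_j/t}\Big).
\end{align*}

Fix $j$. Put $Z_s=\E e^{U/s}$, $X=\E_\omega e^{h_j/s}/Z_s$ and
$Y=\E_\omega e^{h_j/t}/Z_t$. As $\Pi(s)=s\log Z_s$, it remains to show that
$s\log X\le t\log Y$. Consider
$$\Psi(v)=\frac{se^{v/s}}{Z_s}-\frac{te^{v/t}}{Z_t},\qquad
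\Psi''(v)=\frac{e^{v/s}}{sZ_s}-\frac{e^{v/t}}{tZ_t}.$$
The ratio of the two terms of $\Psi''$ increases with $v$. At $v=-\frac12$ these terms are
the values of $\lambda^2/(e^\lambda-1)$ at $\lambda=1/s$ and at $\lambda=1/t$. This function
of $\lambda$ increases on $(0,\lambda_0]$, because its derivative has the sign of
$2(1-e^{-\lambda})-\lambda$. Hence $\Psi$ is convex on $[-\frac12,\frac12]$, and Lemma
\ref{l5} gives $sX-tY\le s-t$. By Bernoulli's inequality,
$$X\le1+\frac ts(Y-1)\le Y^{t/s}.$$
This proves \eqref{key}.

\subsubsection{Part (3)}
Take $\omega$ uniform and $h$ as in Part (1). For every kernel $x$ we have
$\langle g,x-\one\rangle=\langle h,x\rangle\le\frac12$. For $s\le t$, the kernel
$y=\frac stx+(1-\frac st)\one$ satisfies $tI(y)\le sI(x)$ by convexity. Therefore
$$\langle g,x\rangle-sI(x)-P_g(t)\le\langle g,x-y\rangle\le\frac12\Big(1-\frac st\Big).$$
So $\Gamma^-(s,t)\le\frac12(1-s/t)$. The choice $s=tb/a$ in Theorem \ref{t1} gives the upper
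bound in (3). \hfill$\Box$

\end{document}
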